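# Hermitian Ideals, Corners and the Length of Jordan Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ generate the algebra of $n\times n$ matrices. Paz conjectured in 1984 that the products of at most $2n-2$ elements of $S$ span the algebra, and a bound linear in $n$ was proved only very recently. For the Jordan product $\frac12(xy+yx)$ most words are no longer available, and the standard argument gives only a quadratic bound. We show that every generating set of a simple Euclidean Jordan algebra of rank $n$ has length $O(n)$, which is optimal up to the constant factor. We also prove that a generating set of the Lie algebra $\mathfrak{su}(dm)$ containing $\mathfrak{su}(d)\otimes 1$, where $d\geq 2$, has length at most $m^{1+o(1)}$, and here the exponent is optimal. The proofs use Zel'manov's hermitian ideal, which we show becomes nonzero in very low degree.

## 1. Introduction

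The *length* of a generating set $S$ of a finite dimensional unital algebra is the least $k$ such that the algebra is spanned by the identity and the products of at most $k$ elements of $S$, with any bracketing. A well known conjecture of Paz [13] says that every generating set of $M_n(F)$ has length at most $2n-2$. Paz proved a quadratic bound. This was improved to $O(n^{3/2})$ by Pappacena [12] and to $O(n\log n)$ by Shitov [14], see also [15]. Very recently, Vorotnikov, Glebskii, Shipova and Afanasev [17] obtained the linear bound $3n/\sqrt2-2$.

Much less is known without associativity. Guterman and Kudryavtsev [5] showed that in general the length can be exponential in the dimension. We consider the Jordan counterparts of the matrix algebras, that is, the simple Euclidean (or formally real) Jordan algebras. By the theorem of Jordan, von Neumann and Wigner [8], these are the spin factors, the $27$-dimensional Albert algebra, and the algebras $H_n(\mathbb D)$ of Hermitian $n\times n$ matrices over $\mathbb D\in\{\mathbb R,\mathbb C,\mathbb H\}$ with the product $x\circ y=\frac12(xy+yx)$. The *rank* of $H_n(\mathbb D)$ is $n$. The multiplication operators of a Jordan algebra are generated by the multiplications by monomials of degree at most two (see [6]). Hence the length is at most twice the dimension, which is $O(n^2)$. We are not aware of a better bound in the literature.

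One might hope to read off a linear bound from the associative case. This works for three generators, as by a theorem of Cohn [4] the sum of a word in three letters and its reverse is a Jordan polynomial. However, already $x_1x_2x_3x_4+x_4x_3x_2x_1$ is not one, and the difference can be huge. For example, $2m$ anticommuting Hermitian unitaries of order $2^m$ generate $M_{2^m}(\mathbb C)$ as a complex associative algebra, but they generate a Jordan algebra of dimension only $2m+1$. Our main result shows that the length is nevertheless linear.

**Theorem 1.** *There exists an absolute constant $C$ such that every generating set of a simple Euclidean Jordan algebra of rank $n$ has length at most $Cn$.*

This is optimal up to the value of $C$. Indeed, the tridiagonal matrices generate $H_n(\mathbb D)$, and a product of fewer than $n-1$ of them vanishes in position $(1,n)$.

### 1.1 Lie algebras

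For a generating set $V$ of a Lie algebra, let $L_1$ be the span of $V$ and let $L_{k+1}=L_k+[V,L_k]$. The *length* of $V$ is the least $k$ for which $L_k$ is the whole algebra. For $\mathfrak{su}(n)$ this is the depth of commutators needed to reach every direction from a given set of Hamiltonians. It was considered by Jia and Capel [7] in connection with the quantum Wielandt inequality. Counting dimensions gives the bound $n^2-1$, and it is natural to ask whether the truth is linear here as well.

We do not settle this for all generating sets. We determine the exponent in the standard setting of *local control* [3, 10], where one subsystem is fully controlled and the remaining generators are arbitrary.

**Theorem 2.** *There exists an absolute constant $C$ such that the following holds for all $d,m\geq 2$. If $V$ generates $\mathfrak{su}(\mathbb C^d\otimes\mathbb C^m)$ and contains $\mathfrak{su}(d)\otimes1$, then $V$ has length at most $m\cdot 2^{C\sqrt{\log m}}$.*

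The block tridiagonal matrices show that the length can be at least $m-1$. Applying Theorem 2 to $L_2$ in place of $V$, we see that any generating set of $\mathfrak{su}(n)$ containing $iX$ and $iY$, for two anticommuting Pauli operators $X,Y$, has length at most $n^{1+o(1)}$.

### 1.2 Tools

We deduce Theorem 2 from a variant of Theorem 1 in which derivations are also allowed. Let $S\subset H_n(\mathbb D)$, and let $T$ be a set of skew-Hermitian matrices in $M_n(\mathbb D)$. Define $J_0\subset J_1\subset\dots$ to be the smallest sequence of real subspaces such that
$$1\in J_0,\qquad S\subset J_1,\qquad J_a\circ J_b\subset J_{a+b},\qquad [t,J_a]\subset J_{a+1}\quad(t\in T).$$
Say that $(S,T)$ is *generating* if $J_k=H_n(\mathbb D)$ for some $k$, and call the least such $k$ its *length*. For $T=\emptyset$ this is the length of $S$.

**Theorem 3.** *There exists an absolute constant $C$ such that for $n\geq2$, every generating pair $(S,T)$ in $H_n(\mathbb D)$ has length at most $n\cdot2^{C\sqrt{\log n}}$.*

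Our main tool is an ideal of the free special Jordan algebra, discovered by Zel'manov [18], inside which the sum of a word and its reverse is always a Jordan polynomial. We show that this ideal takes a nonzero value in bounded degree, or in degree $O(\log n)$ when derivations are present. This gives access to associative words, where the theorem of [17] applies.

For Theorem 3 we also pass repeatedly to projections of smaller rank, a strategy which goes back to Pappacena and Shitov. Each such step costs a constant factor, so the rank has to drop by a large factor each time. We ensure this with a bound of Lichter, Ponomarenko and Schweitzer [9] on chains of semisimple algebras.

## 2. The hermitian ideal

In this section we locate a nonzero value of Zel'manov's ideal. Let us first fix some conventions.

We view $M=M_n(\mathbb D)$ as an algebra of real $N\times N$ matrices, where $N=n\dim\mathbb D\leq4n$, so that the conjugate transpose becomes the transpose. Then $H_n(\mathbb D)$ is the set of symmetric matrices in $M$. The algebra $M$ is simple and acts irreducibly on $\mathbb R^N$. For $n\geq2$ it is generated by $H_n(\mathbb D)$, and its only symmetric central elements are the real scalars. Logarithms are to base $2$, and a product of sets means the span of the products.

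If $J_k=J_{2k}$ for some $k\geq1$, then $J_k$ is closed under all the operations. So in an algebra of dimension $D$ the length is at most $2^D$, which takes care of the Albert algebra and of $n\leq2$. In a spin factor every subspace containing $1$ is a subalgebra, so every generating set has length at most $1$.

From now on we fix a generating pair $(S,T)$ in $H_n(\mathbb D)$ with $n\geq3$. We may assume that $S$ and $T$ are finite and that $1\in S$.

Let $X$ be a countably infinite set of variables. The *Jordan polynomials* are the elements of the free associative algebra $\mathbb R\langle X\rangle$ obtained from $X$ by linear combinations and the product $\circ$. They form a Jordan algebra $SJ(X)$.

**Theorem 4** (Zel'manov [18], McCrimmon and Zel'manov [11]). *There is an ideal $\mathcal Z$ of $SJ(X)$, invariant under substituting Jordan polynomials for the variables, with the following properties.*

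1. *If $p_1,\dots,p_j\in\mathcal Z$, then $p_1\cdots p_j+p_j\cdots p_1\in\mathcal Z$.*
2. *Some element of $\mathcal Z$ does not vanish identically on $H_3(\mathbb R)$.*

By linearizing, we can fix a multilinear $f\in\mathcal Z$ which does not vanish identically on $H_3(\mathbb R)$. Let $q$ be its degree.

For each $s\in S$ and each word $u=t_1\dots t_j$ over $T$ with $j\geq 0$, take a variable $x_{u,s}$ of *weight* $j+1$. Let $\phi$ be the evaluation map given by $\phi(x_{u,s})=[t_1,[\dots,[t_j,s]\dots]]$. By the Leibniz rule, for $k\geq1$ the space $J_k$ is the image of the Jordan polynomials of weight at most $k$ in these variables.

Let $Z_k\subset J_k$ be the image of those among them which lie in $\mathcal Z$. Let $A_k$ be the span of the matrix products $p_1\cdots p_j$, where $j\geq1$, $p_i\in Z_{k_i}$ and $k_1+\dots+k_j\leq k$. Real indices are rounded down. Finally, for $g\in S\cup T$ put
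$$D_g(x)=gx+xg^{\mathsf T}.$$

**Claim 5.**

1. *We have $A_aA_b\subset A_{a+b}$. The space $A_k$ is closed under transposition, and its symmetric elements are exactly the elements of $Z_k$.*
2. *$D_g(Z_k)\subset Z_{k+1}$ for every $g\in S\cup T$.*
3. *$f(J_k,\dots,J_k)\subset Z_{qk}$ for every $k\geq1$.*

*Proof.* 1. The first two statements are clear. A symmetric $w\in A_k$ equals $\frac12(w+w^{\mathsf T})$, so it lies in $Z_k$ by Item 1 of Theorem 4.

2. For $s\in S$ we have $D_s(x)=2s\circ x$, and $\mathcal Z$ is an ideal. For $t\in T$ we have $D_t(x)=[t,x]$. Given $p\in\mathcal Z$, substitute $x_{u,s}+\lambda x_{tu,s}$ for each $x_{u,s}$. The result lies in $\mathcal Z$ for every real $\lambda$, hence so does its coefficient of $\lambda$. This coefficient has weight at most one more than $p$, and its image is $[t,\phi(p)]$.

3. This follows from the invariance of $\mathcal Z$ under substitutions. ∎

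Next, we show that the vanishing of $f$ in bounded degree already has strong consequences. We need the following classical results.

- **(a)** (Cohn [4]) An element of $\mathbb R\langle x,y,z\rangle$ which is invariant under reversing words is a constant plus a Jordan polynomial.
- **(b)** (Amitsur [1]) If the symmetric elements of an algebra with involution satisfy a nontrivial polynomial identity, then the algebra satisfies one.
- **(c)** (Amitsur and Procesi [2]) In a finitely generated algebra over a field satisfying a nontrivial polynomial identity, the Jacobson radical is nil and every primitive quotient is simple and finite dimensional.

**Lemma 6.** *There exists an absolute constant $c$ such that the following holds. Let $x,y,z$ be real symmetric matrices of any order. If $f$ vanishes on all tuples of Jordan monomials of degree at most $c$ in $x,y,z$, the identity included, then $[[x,y]^2,z]=0$.*

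*Proof.* Suppose that for every positive integer $c$ there is a counterexample $x_c,y_c,z_c$ of some order $N_c$. Let $x,y,z$ be the classes of these three sequences in $\prod_cM_{N_c}(\mathbb R)/\bigoplus_cM_{N_c}(\mathbb R)$, and let $R$ be the unital algebra they generate. Then $w=[[x,y]^2,z]$ is nonzero, and transposition induces an involution $*$ on $R$.

By (a), the symmetric elements of $R$ are spanned by the identity and the Jordan monomials in $x,y,z$. So $f$ vanishes on them, and $R$ satisfies a polynomial identity by (b). If $a$ lies in a nil ideal of $R$, then $a^*a$ is nilpotent. This forces $a=0$, as a nilpotent real symmetric matrix is zero. By (c), there is therefore an ideal $I$ such that $R/I$ is simple and finite dimensional, and $w\notin I$.

The algebra $R/(I\cap I^*)$ is semisimple and inherits the involution. Its complexification is a product of algebras with involution, each of which is $M_d(\mathbb C)$ with the transpose, $M_{2d}(\mathbb C)$ with the symplectic involution, or $M_d(\mathbb C)\times M_d(\mathbb C)^{\mathrm{op}}$ with the exchange involution. Choose a factor in which $w$ is nonzero. Its symmetric elements are spanned by images of symmetric elements of $R$, so $f$ vanishes on them.

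For $d\geq3$ these symmetric elements contain a copy of $H_3(\mathbb R)$, hence $d\leq2$. But then they form a space $\mathbb C1\oplus U$ in which $uv+vu$ is a scalar for all $u,v\in U$. It follows that
$$[u,v]^2=(uv+vu)^2-4u^2v^2$$
is a scalar, so $w$ vanishes in this factor, a contradiction. ∎

**Lemma 7.** *We have $Z_\delta\neq0$ for some $\delta=O(\log N)$. If $T=\emptyset$, one can take $\delta=13qc$.*

*Proof.* We first observe that if $w\in J_j$ commutes with $J_{j+1}$, then $w$ is a scalar. Indeed, for $t\in T$ the symmetric matrix $v=[t,w]$ commutes with $w$, so $\operatorname{tr}(v^2)=\operatorname{tr}(t[w,v])=0$ and $v=0$. Thus $w$ commutes with $S\cup T$, and so with $H_n(\mathbb D)$.

Let $k\geq1$, and suppose that $Z_\delta=0$ for $\delta=qc(8k+5)$. By Claim 5 and Lemma 6, we have $[[x,y]^2,z]=0$ for all $x,y,z\in J_{8k+5}$. If $x,y\in J_{2k+1}$, then $[x,y]^2\in J_{8k+4}$ by (a). By our observation,
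$$[x,y]^2\text{ is a scalar for all }x,y\in J_{2k+1}.\tag{1}$$

Let $x\in J_k$ have trace zero. We show that $x^2$ commutes with every $y\in J_{2k+1}$. Put $u=[x,y]$, so that $[x^2,y]=xu+ux$. We may assume $u\neq0$, and then $u^2$ is a nonzero scalar, as $u$ is skew-symmetric. Applying (1) with $x$, $x^2$ and $x+x^2$ in the first argument, we see that
$$u(xu+ux)+(xu+ux)u=2(uxu+u^2x)$$
is a scalar. Its trace is zero, so $u(xu+ux)=0$. As $u$ is invertible, this gives $[x^2,y]=0$.

Using the observation again, $x^2$ is a scalar for every traceless $x\in J_k$. Hence $J_1,\dots,J_k$ are Jordan subalgebras whose elements have at most two distinct eigenvalues. Since $n\geq3$, none of them is $H_n(\mathbb D)$. If $T=\emptyset$, this is a contradiction already for $k=1$.

In general, $J_j\neq J_{j+1}$ for $1\leq j<k$, as otherwise $J_j$ would be closed under all the operations. So the traceless part of $J_k$ has dimension at least $k-1$, and it has a basis of pairwise anticommuting involutions. Given an even number of such involutions, the products over their subsets are linearly independent. Therefore $2^{k-2}\leq N^2$, which fails for $k=\lfloor2\log N\rfloor+3$. ∎

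## 3. Semisimple algebras

Here we collect what we need about associative algebras. The essential input is the following.

**Theorem 8** (Vorotnikov, Glebskii, Shipova and Afanasev [17, Theorem 1.1]). *For every field $F$, every generating set of the unital algebra $M_m(F)$ has length at most $3m/\sqrt2-2$.*

Say that $B$ is a *$*$-algebra* if it is a nonzero subalgebra of $M_N(\mathbb R)$ closed under transposition. Such an algebra is semisimple. Its unit $1_B$ is an orthogonal projection, which need not be the identity matrix.

Write $B\otimes\mathbb C\cong\bigoplus_jM_{m_j}(\mathbb C)$, and put $\sigma(B)=\sum_jm_j$. Let $\rho(B)$ be the least rank of a nonzero matrix in $B$. Note that $B$ contains an orthogonal projection of rank $\rho(B)$, since the projection onto the range of $b$ is a polynomial in $bb^{\mathsf T}$ with no constant term.

The second item below is the usual reduction to simple factors, and the third is from [9]. We include the short proofs.

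**Lemma 9.** *Let $B$ be a $*$-algebra.*

1. *$\sigma(B)\leq2\operatorname{rank}(1_B)/\rho(B)$.*
2. *If $W$ generates $B$, then $B$ is spanned by $1_B$ and the words in $W$ of length at most $\frac52\sigma(B)$.*
3. *If $B_0\subsetneq B_1\subsetneq\dots\subsetneq B_h=B$ are $*$-algebras, then $h<2\sigma(B)$.*

*Proof.* 1. Write $B\cong\bigoplus_iM_{d_i}(\mathbb D_i)$ with real division algebras $\mathbb D_i$. Then $\sigma(B)\leq2\sum d_i$. Also, $1_B$ is a sum of $\sum d_i$ nonzero orthogonal idempotents, whose ranks add up to the rank of $1_B$.

2. Let $\pi_j$ be the projection of $B\otimes\mathbb C$ onto $M_{m_j}(\mathbb C)$, and let $k_j$ be one more than the length of $\pi_j(W)$. By Theorem 8, $k_j\leq\frac52m_j$. Split any word of length $\sum k_j$ into consecutive words $w_j$ of length $k_j$, and choose combinations $v_j$ of shorter words with $\pi_j(w_j-v_j)=0$. The product of the elements $w_j-v_j$ is zero, so our word is a combination of shorter words. Linear dependence is not affected by extending the scalars, so the same holds over $\mathbb R$.

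3. It suffices to show that $\sum_j(2m_j-1)$ strictly increases along a proper inclusion. Suppose that $\bigoplus_iM_{n_i}(\mathbb C)$ is embedded in $\bigoplus_jM_{m_j}(\mathbb C)$, and that the $i$th factor occurs $a_{ij}$ times in the $j$th. Then $m_j\geq\sum_ia_{ij}n_i$, so
$$2m_j-1\geq\sum_ia_{ij}(2n_i-1),$$
with equality only if $\sum_ia_{ij}=1$ and $m_j=\sum_i a_{ij}n_i$. Also, $\sum_ja_{ij}\geq1$ for every $i$. Summing over $j$, we get $\sum_j(2m_j-1)\geq\sum_i(2n_i-1)$, with equality only if the two algebras coincide. ∎

## 4. Proof of the main result

Our proof is based on the telescoping identity
$$s\,p_1\cdots p_j-(-1)^jp_1\cdots p_j\,s=\sum_{i=1}^j(-1)^{i-1}p_1\cdots p_{i-1}(sp_i+p_is)p_{i+1}\cdots p_j.\tag{2}$$
If a matrix $w$ can be written as a product with an even number of factors and also with an odd number, then (2) provides both $sw-ws$ and $sw+ws$, and hence $sw$.

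*Proof of Theorem 1.* As explained in Section 2, it is enough to consider $H_n(\mathbb D)$ with $n\geq3$, and here $T=\emptyset$. By Lemma 7 there is a nonzero $p\in Z_\delta$, where $\delta$ is an absolute constant. We claim that for every $s\in S$,
$$sA_kp^2\subset A_{k+2\delta+1}.\tag{3}$$
Let $w=p_1\cdots p_j$ be one of the products spanning $A_k$. As $p^2\in Z_{2\delta}$, we can regard $wp^2$ as a product of either $j+1$ or $j+2$ factors, of total weight at most $k+2\delta$ in both cases. By (2) and Claim 5, both $swp^2+wp^2s$ and $swp^2-wp^2s$ lie in $A_{k+2\delta+1}$. This proves (3).

Put $\ell=5n$ and $K=\delta+\ell(2\delta+1)$. Starting from $p\in A_\delta$ and applying (3) repeatedly, we get $up^{2\ell+1}\in A_K$ for every word $u$ of length $\ell$ in $S$.

The set $S$ generates $M$ as an associative algebra, and $\sigma(M)\leq2n$. As $1\in S$, Lemma 9 shows that the words of length $\ell$ span $M$. Hence $Mp^{2\ell+1}\subset A_K$, and by transposing, $p^{2\ell+1}M\subset A_K$.

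Since $p$ is symmetric and nonzero, $p^{4\ell+2}\neq0$. By the simplicity of $M$,
$$M=Mp^{4\ell+2}M\subset A_{2K}.$$
Taking symmetric elements and using Claim 5, we conclude that $H_n(\mathbb D)=Z_{2K}\subset J_{2K}$. As $K=O(n)$, the theorem follows. ∎

## 5. Derivations and corners

In this section we prove Theorem 3. For $t\in T$ only the commutator $[t,w]$ is available, so we cannot multiply by $t$ as we did by $s$. Instead, we look for projections of small rank and low degree. A *projection* always means a nonzero orthogonal projection.

**Lemma 10.** *Let $e\in Z_\omega$ be a projection of rank $r$, let $h$ be a positive integer, and put $K=22r(\omega+h)$. Then either $Z_K=H_n(\mathbb D)$, or there is a projection of some rank $\rho<4N/h$ which lies in $Z_{K/\rho}$.*

*Proof.* For $j\geq0$, let $U_j$ be the span of the matrices $D_{g_1}\cdots D_{g_i}(e)$, where $0\leq i\leq j$ and $g_1,\dots,g_i\in S\cup T$. By Claim 5, $U_j\subset Z_{\omega+j}$. Let $C_j$ be the algebra generated by $U_j$, and let $B_j$ be the algebra generated by $eU_jU_je$. Both are $*$-algebras. As $e\in U_j$, the algebra $B_j$ contains $eU_je$ and has unit $e$.

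The next claim shows that $C_j$ is governed by its corner, and that this corner is generated by short words.

**Claim 11.** *$C_j=U_jB_jU_j$.*

*Proof.* The right-hand side is a subalgebra of $C_j$, because $B_jU_jU_jB_j\subset B_j$. So it suffices to show that it contains $x=D_{g_1}\cdots D_{g_i}(e)$ for $i\leq j$. Take commuting variables $\epsilon_1,\dots,\epsilon_i$ with square zero, and put
$$P=(1+\epsilon_1g_1)\cdots(1+\epsilon_ig_i),\qquad y=PeP^{\mathsf T}.$$
All coefficients of $y$ lie in $U_j$, and the coefficient of $\epsilon_1\cdots\epsilon_i$ is $x$.

The element $a=ePe$ has constant term $e$, so it is invertible in the corner defined by $e$. We have $ye=Pa^{\mathsf T}$, $ey=aP^{\mathsf T}$ and $eye=aa^{\mathsf T}$. With the inverse taken in the corner, this gives
$$y\,(eye)^{-1}\,y=Pa^{\mathsf T}(aa^{\mathsf T})^{-1}aP^{\mathsf T}=y.$$
Expanding $(eye)^{-1}$ as a finite geometric series, we see that its coefficients lie in $B_j$. Comparing coefficients gives $x\in U_jB_jU_j$. ∎

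In particular, $eC_je=B_j$. We also have $\rho(B_j)=\rho(C_j)$. Indeed, let $w\in C_j$ be nonzero. The unit of $C_j$ lies in $U_jB_jU_j$, so $euwu'e\neq0$ for some $u,u'\in U_j$. This is an element of $B_j$ whose rank is at most that of $w$.

**Claim 12.** *If $C_j=C_{j+1}$, then $C_j=M$.*

*Proof.* Write $C=C_j$. For $t\in T$, the derivation $[t,\cdot]$ maps $U_j$ into $U_{j+1}$, so it preserves $C$.

Let $s\in S$. By Claim 11, $C$ is spanned by products of elements of $U_j$ in which one of the factors is $e$. As $e=e^2$, such a product $w$ can be written with either parity of the number of factors. By (2), both $sw+ws$ and $sw-ws$ lie in $C_{j+1}=C$. Hence $sC\subset C$.

Let $E$ be the range of $1_C$, which contains the range of every element of $C$. Since $s1_C\in C$ and $t1_C=[t,1_C]+1_Ct$, the space $E$ is invariant under $S\cup T$. It is then invariant under $H_n(\mathbb D)$ and under $M$, so $E=\mathbb R^N$. Thus $1\in C$ and $S\subset C$. As $C$ is also invariant under the derivations from $T$, it contains every $J_k$, and so $C=M$. ∎

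We can now finish the proof of the lemma. Let $\rho=\rho(C_h)=\rho(B_h)$, and note that $1\leq\rho\leq r$. By Items 1 and 2 of Lemma 9, $B_h$ is spanned by $e$ and the products of at most $5r/\rho$ elements of $eU_hU_he\subset A_{4\omega+2h}$. Since
$$\frac{5r}{\rho}(4\omega+2h)+2(\omega+h)\leq\frac{22r}{\rho}(\omega+h)=\frac K\rho,$$
Claim 11 gives $C_h\subset A_{K/\rho}$. So every symmetric element of $C_h$ lies in $Z_{K/\rho}$.

If $C_h=M$, the first alternative holds. Otherwise, $C_0\subsetneq\dots\subsetneq C_h$ by Claim 12, and Lemma 9 gives $h<2\sigma(C_h)\leq4N/\rho$. In this case a projection of rank $\rho$ in $C_h$ satisfies the second alternative. ∎

*Proof of Theorem 3.* By Lemma 7 there is a nonzero $p\in Z_\delta$ with $\delta=O(\log N)$. Suppose that $p$ has $\nu$ distinct nonzero eigenvalues. One of them has multiplicity at most $N/\nu$, and its eigenprojection $e_0$ is a polynomial of degree $\nu$ in $p$ with no constant term. Therefore $e_0\in Z_{\omega_0}$, where $\omega_0=\nu\delta$, and its rank $r_0$ satisfies $\omega_0r_0\leq\delta N$.

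Let $\lambda=2^{\sqrt{\log N}}$. Given a projection $e_i\in Z_{\omega_i}$ of rank $r_i$, apply Lemma 10 with $h=\lceil4\lambda N/r_i\rceil$. As $r_ih\leq5\lambda N$, we have
$$K\leq22(\omega_ir_i+5\lambda N).$$
If $Z_K=H_n(\mathbb D)$, we stop. Otherwise we get a projection $e_{i+1}\in Z_{\omega_{i+1}}$ of rank $r_{i+1}<r_i/\lambda$, where $\omega_{i+1}r_{i+1}\leq K$.

The ranks are positive integers, so we stop at some $i\leq\log N/\log\lambda=\sqrt{\log N}$. The quantity $\omega_ir_i+6\lambda N$ grows by a factor of at most $22$ in each step. Hence the length of $(S,T)$ is at most
$$22^{\sqrt{\log N}+1}(\delta+6\lambda)N=n\cdot2^{O(\sqrt{\log n})},$$
as required. ∎

## 6. Local control

In this section we deduce Theorem 2 from Theorem 3. For $d=2$, the connection between the two settings is the classical construction of Tits [16].

*Proof of Theorem 2.* Fix a basis $(a_j)$ of $\mathfrak{su}(d)$. Every $v\in V$ can be written uniquely as
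$$v=\sum_ja_j\otimes s_j+1\otimes t,\qquad s_j\in H_m(\mathbb C),\quad t\in\mathfrak{su}(m).$$
Let $S$ be the set of all the $s_j$ which occur, and let $T$ be the set of all the $t$ which occur. If $d\geq3$, add to $T$ the matrices $is$ for $s\in S$. Let $J_k$ be the spaces defined by $(S,T)$, and let $J$ be their union.

**Claim 13.** *$J=H_m(\mathbb C)$.*

*Proof.* Let $\mathfrak n=\{t\in\mathfrak u(m):[t,J]\subset J\}$. This is a Lie algebra containing $T$. It also contains $[J,J]$, since
$$[[x,y],z]=4x\circ(y\circ z)-4y\circ(x\circ z).$$

If $d\geq3$, then moreover $iJ\subset\mathfrak n$. Indeed, the space $\{x\in J:ix\in\mathfrak n\}$ contains $1$ and $S$, and it is invariant under the derivations from $T$. It is closed under squaring as well, because $[ix^2,y]=2x\circ[ix,y]$. So it equals $J$.

For $a,b\in\mathfrak{su}(d)$ and $x,y\in J$ we have
$$[a\otimes x,b\otimes y]=[a,b]\otimes(x\circ y)+(a\circ b)\otimes[x,y].$$
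If $d=2$, then $a\circ b$ is a real scalar. If $d\geq3$, then $a\circ b\in\mathbb R1+i\,\mathfrak{su}(d)$ and $i[x,y]\in J$. In both cases $\mathfrak{su}(d)\otimes J+1\otimes\mathfrak n$ is a Lie algebra. It contains $V$, hence it contains $\mathfrak{su}(dm)$, and the claim follows. ∎

Let $\widetilde L_k$ be the complex span of $L_k$, so that $[\widetilde L_a,\widetilde L_b]\subset\widetilde L_{a+b}$ by the Jacobi identity. Define
$$Q_k=\{x\in M_m(\mathbb C):\ \mathfrak{sl}_d\otimes x\subset\widetilde L_k\}.$$

**Claim 14.** *$J_k\subset Q_{8k-2}$ for every $k\geq1$.*

*Proof.* Let $E_{ab}$ denote the $d\times d$ matrix units, and let $a\neq b$. We have $[\mathfrak{sl}_d,[\mathfrak{sl}_d,E_{ab}]]=\mathfrak{sl}_d$. So $E_{ab}\otimes x\in\widetilde L_k$ implies $x\in Q_{k+2}$.

If $v=\sum E_{ab}\otimes v_{ab}$ lies in $\widetilde L_k$, then for $a\neq b$,
$$[E_{ba}\otimes1,[E_{ba}\otimes1,v]]=-2E_{ba}\otimes v_{ab},$$
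and therefore $v_{ab}\in Q_{k+4}$. Apply this to $v\in V$, and also to $[E_{ab}\otimes1,v]\in\widetilde L_2$, whose $(a,b)$ block is $v_{bb}-v_{aa}$. The matrices $s_j$ are linear combinations of these blocks, so $S\subset Q_6$. Consequently the component $1\otimes t$ of $v$ lies in $\widetilde L_6$, which gives $[t,Q_k]\subset Q_{k+6}$.

Now let $x\in Q_k$ and $y\in Q_l$. The identity
$$[(E_{11}-E_{22})\otimes x,E_{12}\otimes y]=2E_{12}\otimes(x\circ y)$$
shows that $x\circ y\in Q_{k+l+2}$. If $d\geq3$, then $[E_{13}\otimes x,E_{32}\otimes y]=E_{12}\otimes xy$ shows that also $xy\in Q_{k+l+2}$. In this case $[is,Q_k]\subset Q_{k+8}$ for $s\in S$.

Thus $\mathbb R1$, followed by the spaces $Q_{8k-2}\cap H_m(\mathbb C)$ for $k\geq1$, satisfies the conditions defining the sequence $(J_k)$. The claim follows by minimality. ∎

By Claim 13 and Theorem 3, we have $J_k=H_m(\mathbb C)$ for some $k\leq m\cdot2^{O(\sqrt{\log m})}$. By Claim 14, $\widetilde L_{8k}$ contains $\mathfrak{sl}_d\otimes M_m(\mathbb C)$.

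Finally, take $a\in\mathfrak{sl}_d$ with $\operatorname{tr}(a^2)\neq0$. As $[a\otimes x,a\otimes y]=a^2\otimes[x,y]$, the space $\widetilde L_{16k}$ also contains $1\otimes\mathfrak{sl}_m$. Hence $V$ has length at most $16k$. ∎

## 7. Concluding remarks

Theorem 1 determines the order of magnitude of the length, but the compactness argument in Lemma 6 gives no explicit constant. It would be interesting to find the sharp one.

Our proof uses positivity in an essential way, both to find a nonzero element of $Z_\delta$ and to know that it is not nilpotent. We do not know whether the linear bound holds for simple Jordan algebras over arbitrary fields of characteristic different from $2$.

For Lie algebras, two questions remain. The first is whether the factor $2^{O(\sqrt{\log m})}$ in Theorem 2 can be removed. It comes mainly from the constant lost in each application of Lemma 10. The second, which seems considerably harder, is whether a nearly linear bound holds for every generating set of $\mathfrak{su}(n)$, with no assumption of local control.
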